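\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\metric}[2]{\langle #1, #2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ct}{\tilde c}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}

\title[Minimal submanifolds of constant curvature]{Minimal submanifolds of constant sectional curvature in low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{space form, minimal submanifold, constant sectional curvature, flat bilinear form, first normal space.}
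\subjclass[2020]{primary 53C42; secondary 53B25}

\begin{document}

\begin{abstract}
We study minimal isometric immersions between space forms. We prove that an $n$-dimensional minimal submanifold of constant sectional curvature is totally geodesic or flat if its first normal spaces have dimension less than $\frac{4n}{3}-1$. Hence a minimal isometric immersion of a piece of a round $n$-sphere or of hyperbolic $n$-space is totally geodesic unless the ambient space form has dimension at least $\frac{7n}{3}-1$. This improves the bound $2n$ obtained by Moore in 1972. As a corollary, Moore's bound is attained only for $n=2$ and $n=3$.
\end{abstract}

\maketitle

\section{Introduction}

Minimal isometric immersions between space forms lie at the meeting point of submanifold geometry and spectral theory. By a theorem of Takahashi \cite{takahashi}, the coordinates of such an immersion are eigenfunctions of the Laplacian. For surfaces the subject is well understood through the work of Calabi \cite{calabi} and Bryant \cite{bryant}. In particular, Bryant showed that a minimal surface of constant negative curvature in a space form is totally geodesic. To our knowledge, the corresponding question in higher dimensions is open.

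Round spheres of dimension $n\geq 3$ have many minimal isometric immersions into spheres. These were parametrized by do Carmo and Wallach \cite{dcw}, who asked for the least $N$ such that a round $n$-sphere, of any radius, has a minimal isometric immersion into $\Sp^N$ which is not totally geodesic (see also \cite{dz}). The Veronese immersion gives $N\leq\frac12 n(n+3)-1$, and Moore \cite{moore72} proved in 1972 that $N\geq 2n$. Moore's bound is attained by the Veronese surface in $\Sp^4$ and by Ejiri's Lagrangian sphere in the nearly K\"ahler $\Sp^6$ \cite{ejiri6}. Toth \cite{toth} obtained lower estimates which depend on the degree of the eigenfunctions, and Ivey and Landsberg \cite{il} extended Moore's theorem to a larger class of metrics. For constant curvature we know of no improvement of the bound $2n$ that is valid for every value of the curvature, and of no earlier result deciding whether it is attained for $n\geq4$.

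Moore's proof rests on Cartan's theorem \cite{cartan} that in codimension $n-1$ the Gauss equation forces all shape operators to commute. This fails in higher codimension, where the quadratic Gauss equation has many more solutions. Dioos, Vrancken and Wang \cite{dvw} met a similar difficulty for Lagrangian submanifolds of constant curvature in the nearly K\"ahler $\Sp^3\times\Sp^3$. They differentiated a structure equation and evaluated a cyclic sum in two ways, which left them with linear equations. This device is due to Li, Vrancken and Wang and is known as the Tsinghua principle (see \cite{lvwy}). In \cite{dvw} it is applied to the Codazzi equation, and the information comes from ambient curvature terms that vanish in a space form. We differentiate the contracted Gauss equation instead, and obtain a linear equation for the tensor of inner products of the second fundamental form.

In this paper, we use this equation to go beyond Moore's range of codimensions. In Section~\ref{sec:prelim}, we fix the notation and show that local immersions extend to the complete space form. In Section~\ref{sec:flat}, we prove that a flat bilinear form of low rank has a well-placed summand of rank one. In Section~\ref{sec:ex}, we list the examples that mark the limits of the result. In Section~\ref{sec:cc}, we show that this summand defines a family of parallel hypersurfaces without focal points, and we deduce the main theorem. We write $\Q^N(\ct)$ for the complete simply connected space form of dimension $N$ and curvature $\ct$. The first normal space at a point is the span of the values of the second fundamental form.

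\begin{theorem}\label{main}
Let $M^n$, $n\geq2$, be a connected minimal submanifold of constant sectional curvature $c$ in $\Q^N(\ct)$. Assume that its first normal spaces have dimension less than $\frac{4n}{3}-1$. Then one of the following holds:
\begin{enumerate}
\item $c=\ct$ and $M$ is totally geodesic,
\item $c=0$ and $\ct>0$.
\end{enumerate}
In particular, if $c\neq0$ and $M$ is not totally geodesic, then $N\geq\frac{7n}{3}-1$.
\end{theorem}

No completeness is assumed. The case $N=2n$ answers the question whether Moore's bound is sharp.

\begin{corollary}\label{cor:2n}
A non-flat space of constant sectional curvature and dimension $n$ can be immersed in a space form of dimension $2n$ as a minimal submanifold which is not totally geodesic only if $n=2$ or $n=3$. For both values such an immersion exists.
\end{corollary}

\begin{remark}
The bound $N\geq\lceil\frac{7n}{3}\rceil-1$ is sharp for $n=2$ and $n=3$. We do not claim that it is sharp for $n\geq4$, so the exact value asked for by do Carmo and Wallach remains undetermined. Likewise, Theorem~\ref{main} extends Bryant's nonexistence theorem to higher dimensions only under the stated restriction on the first normal spaces.
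\end{remark}

Ejiri \cite{ejiricp} proved that a minimal Lagrangian submanifold of constant curvature in $\mathbb{CP}^n$ is totally geodesic or flat. For $n\geq4$ this is the case $m=n$ of the following consequence of our theorem.

\begin{corollary}\label{cor:cp}
If $6m<7n-3$, then a connected totally real minimal submanifold $M^n$ of constant sectional curvature in $\mathbb{CP}^m$ is totally geodesic or flat.
\end{corollary}

\section{Space forms and their minimal submanifolds}\label{sec:prelim}

In this section we recall the structure equations and prove the extension result needed in Section~\ref{sec:cc}.

We view $\Q^N(0)$ as $\R^N$. For $\ct\neq0$ we view $\Q^N(\ct)$ as a component of the quadric $\metric{F}{F}=1/\ct$ in $\R^{N+1}$, with the Euclidean product if $\ct>0$ and the Lorentzian product if $\ct<0$. An isometric immersion $F\colon M^n\to\Q^N(\ct)$ is minimal if and only if
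\begin{equation}\label{eq:eigen}
\Delta F=-n\ct F.
\end{equation}
Hence $F$ is real analytic when $M$ has constant curvature.

Let $M$ be minimal of constant curvature $c$, with metric $g$ and second fundamental form $h$, and put $\kappa=\ct-c$. The Gauss equation is
\[
\metric{h(X,Z)}{h(Y,W)}-\metric{h(X,W)}{h(Y,Z)}=\kappa\bigl(g(X,W)g(Y,Z)-g(X,Z)g(Y,W)\bigr).
\]
Its trace gives $|h|^2=n(n-1)\kappa$. So $\kappa\geq0$, with equality exactly when $M$ is totally geodesic. From now on we assume that $\kappa>0$.

Following Cartan \cite{cartan} and Moore \cite{moore72}, we add to the normal bundle a trivial line bundle with a parallel unit section $\nu_0$, and we define
\[
\beta(X,Y)=h(X,Y)+\sqrt{\kappa}\,g(X,Y)\nu_0,\qquad
\Lambda(X,Y,Z,W)=\metric{\beta(X,Y)}{\beta(Z,W)}.
\]
We regard $\Lambda$ also as a positive semidefinite quadratic form on the symmetric square $S^2TM$, and $\rk\Lambda$ always refers to this form. Below, $e_1,\dots,e_n$ is a local orthonormal frame.

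\begin{lemma}\label{lem:beta}
The tensors $\Lambda$ and $\nabla\beta$ are totally symmetric, and $\beta(X,X)\neq0$ for $X\neq0$. Moreover,
\begin{equation}\label{eq:trace}
\sum_i\beta(e_i,e_i)=n\sqrt\kappa\,\nu_0,\qquad
\sum_i\metric{\beta(e_i,X)}{\beta(e_i,Y)}=n\kappa\, g(X,Y),
\end{equation}
and $\rk\Lambda$ is one more than the dimension of the first normal space.
\end{lemma}
\begin{proof}
The two symmetries are the equations of Gauss and Codazzi, and $\beta(X,X)$ has $\nu_0$-component $\sqrt\kappa|X|^2$. The first identity in \eqref{eq:trace} is minimality. The second follows from the first and the symmetry of $\Lambda$. By the first identity, the values of $\beta$ span the sum of $\R\nu_0$ and the first normal space.
\end{proof}

For immersions into spheres, extension results of the following kind go back to Wallach \cite{wallach}. We include a proof that covers all signs of $c$ and $\ct$.

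\begin{proposition}\label{prop:ext}
Let $n\geq2$. Every germ of a minimal isometric immersion from $\Q^n(c)$ to $\Q^N(\ct)$ extends to a minimal isometric immersion of all of $\Q^n(c)$.
\end{proposition}
\begin{proof}
It suffices to find $\delta>0$ such that every such germ $F$, at any point $p$, extends as a solution of \eqref{eq:eigen} to the ball of radius $\delta$ around $p$. Indeed, the extension is again an isometric immersion into $\Q^N(\ct)$ by analyticity, and the monodromy theorem then applies.

Choose coordinates $x$ centred at $p$ with $g=\Omega^2|dx|^2$, where $\Omega=(1+\frac c4|x|^2)^{-1}$. If $\ct=0$, translate $F$ so that $F(p)=0$. By \eqref{eq:eigen}, the map $G=\Omega^{(n-2)/2}F$ satisfies $\Delta_0G=q(|x|^2)G$, where $\Delta_0$ is the Euclidean Laplacian and $q=-\bigl(n\ct+\frac14n(n-2)c\bigr)\Omega^2$. Expansion in spherical harmonics gives
\begin{equation}\label{eq:series}
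G(x)=\sum_{k\geq0}\psi_k(|x|^2)\,G_k(x).
\end{equation}
Here $G_k$ is a vector-valued harmonic polynomial, homogeneous of degree $k$, and $\psi_k(\tau)$ is the regular solution of $4\tau\psi''+(4k+2n)\psi'=q\psi$ with $\psi(0)=1$. From
\[
\psi_k'(\tau)=\tfrac14\,\tau^{-k-n/2}\int_0^\tau\sigma^{k+n/2-1}q(\sigma)\psi_k(\sigma)\,d\sigma
\]
we see that $\frac12\leq\psi_k\leq2$ on an interval $[0,\tau_0]$ independent of $k$. So it is enough to bound $G_k$ on the unit sphere by $C^k$ for $k\geq1$, with $C$ independent of the germ.

Let $a_k$ be the mean of $\metric{G_k}{G_k}$ over the unit sphere. The mean of $\metric GG$ over $|x|=t$ is $\sum a_k\psi_k(t^2)^2t^{2k}$, and this function of $t$ does not depend on the germ. For $\ct\neq0$ the reason is that $\metric FF=1/\ct$. For $\ct=0$ the reason is that $\Delta|F|^2=2n$ and $F(p)=0$. Comparing Taylor coefficients, we find that the $a_k$ do not depend on the germ. Parseval's identity for one fixed germ then gives $|a_k|\leq C_0^k$ for $k\geq1$.

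For a homogeneous polynomial $P$, let $\|P\|$ be the Euclidean norm of the associated symmetric tensor. This norm is submultiplicative, it bounds $|P|$ on the unit sphere, and it is not increased by projection onto the harmonic polynomials. If $P$ is harmonic of degree $k$, then $\|P\|^2$ is $\gamma_k$ times the mean of $P^2$, where $\gamma_k=n(n+2)\cdots(n+2k-2)/k!\leq n^k$. For $\ct\geq0$ we get $\|G_k\|^2=\gamma_ka_k$, and we are done.

For $\ct<0$, choose Lorentzian coordinates with $G_0=F(p)=(R,0,\dots,0)$, where $R=1/\sqrt{-\ct}$, and measure vectors by the Euclidean norm in these coordinates. If $G_k^0$ is the time component of $G_k$, then
\[
\|G_k\|^2=\gamma_ka_k+2\|G_k^0\|^2.
\]
The Taylor term of degree $k$ of $G$ equals $G_k$ modulo $|x|^2$, and $\metric GG$ is a function of $|x|^2$. Hence $\sum_{i=0}^k\metric{G_i}{G_{k-i}}$ is divisible by $|x|^2$ for $k\geq1$. So $2RG_k^0$ is the harmonic projection of $\sum_{0<i<k}\metric{G_i}{G_{k-i}}$, and therefore
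\[
\|G_k\|\leq C_1^k+C_1\sum_{0<i<k}\|G_i\|\,\|G_{k-i}\|,\qquad k\geq1,
\]
with $C_1$ independent of the germ. It follows that $\sum_{k\geq1}\|G_k\|z^k$ is majorized by the analytic solution $y(z)$ of $y=C_1z/(1-C_1z)+C_1y^2$ with $y(0)=0$. This gives the required bound.
\end{proof}

\section{Flat bilinear forms of low rank}\label{sec:flat}

This section is purely algebraic. Let $V$ be a real vector space of dimension $n\geq1$, and let $\beta$ be a symmetric bilinear map from $V\times V$ to a Euclidean vector space. We call $\beta$ \emph{flat} if $\metric{\beta(X,Y)}{\beta(Z,W)}$ is totally symmetric. Its \emph{rank} is the dimension of the span of its values, and its \emph{kernel} is $\{X:\beta(X,\cdot)=0\}$. For $\xi$ in the span of the values we put $A_\xi=\metric{\beta}{\xi}$.

If $\beta$ has trivial kernel and rank $n$, Cartan's theorem provides an orthonormal basis of vectors $\xi$ for which $A_\xi$ has rank one. In general there may be no such $\xi$: examples with $n=4$ and rank $6$ appear, in the language of moment matrices, in \cite{blekherman}. The next lemma shows that one exists when the rank is close to $n$. Its proof combines the orthogonality property of flat forms \cite{moore77} with Hopf's bound for complex bilinear maps.

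\begin{lemma}\label{lem:rankone}
Let $\beta$ be flat, with trivial kernel and rank $r<\frac{4n}{3}$. Then $A_\xi$ has rank one for some $\xi$.
\end{lemma}
\begin{proof}
We write $XY$ for $\beta(X,Y)$. For a subspace $S\subset V$, let $SV$ be the span of the products $XY$ with $X\in S$, and let $S^0=\{Y: XY=0\text{ for all }X\in S\}$. Call $S$ closed if it is of the form $T^0$, or equivalently if $S=S^{00}$. Both $V$ and $0$ are closed. Choose a maximal chain of closed subspaces and consider its annihilators $T_i=S_i^0$:
\[
V=S_0\supsetneq S_1\supsetneq\dots\supsetneq S_L=0,\qquad
0=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_L=V.
\]
Let $W_i$ be the orthogonal complement of $S_iV$ in $S_{i-1}V$, and put
\[
\mu_i=\dim W_i,\qquad k_i=\dim S_{i-1}/S_i,\qquad j_i=\dim T_i/T_{i-1}.
\]
Then $\sum\mu_i=r$ and $\sum k_i=\sum j_i=n$. Flatness gives $\metric{XZ}{YZ'}=\metric{XY}{ZZ'}$, and hence
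\begin{equation}\label{eq:orth}
S_iV\perp T_iV.
\end{equation}
So $\beta$ induces a bilinear map
\begin{equation}\label{eq:step}
(S_{i-1}/S_i)\times(T_i/T_{i-1})\to W_i.
\end{equation}

This map has no zero divisors. Indeed, suppose that $XY=0$ with $X\in S_{i-1}\setminus S_i$ and $Y\in T_i\setminus T_{i-1}$. Then the closed subspace $(T_{i-1}+\R Y)^0$ lies strictly between $S_i$ and $S_{i-1}$, which contradicts maximality.

The complexification of \eqref{eq:step} has no zero divisors either. If $XY=0$ for complex vectors $X$ and $Y$, then
\[
|X\bar Y|^2=\metric{X\bar Y}{\bar XY}=\metric{XY}{\bar X\bar Y}=0,
\]
so the real and imaginary parts of $X$ annihilate those of $Y$.

The Segre variety $\mathbb{CP}^{k_i-1}\times\mathbb{CP}^{j_i-1}$ meets every linear subspace of codimension at most $k_i+j_i-2$. Therefore $\mu_i\geq k_i+j_i-1$, and summation gives $r\geq2n-L$. If all $\mu_i$ were at least $2$, we would have $r\geq2L\geq4n-2r$, contrary to the assumption. So $\mu_i=1$ for some $i$.

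For this $i$ take $X\in S_{i-1}\setminus S_i$ and $Y\in T_i\setminus T_{i-1}$, and put $\xi=XY\neq0$. For all $Z,Z'\in V$ we have $XZ\in\R\xi\oplus S_iV$, while $YZ'\perp S_iV$ by \eqref{eq:orth}. Hence
\[
A_\xi(Z,Z')=\metric{XZ}{YZ'}=|\xi|^{-2}\metric{XZ}{\xi}\metric{YZ'}{\xi}.
\]
Since $A_\xi(X,Y)=|\xi|^2\neq0$, the form $A_\xi$ has rank one.
\end{proof}

We need a summand of rank one which is well separated from the rest of $\beta$. To find it we use the Rado--Horn theorem \cite{horn}: a finite family of vectors is a disjoint union of $k$ linearly independent subfamilies (possibly empty) if every subfamily $J$ satisfies $|J|\leq k\dim\operatorname{span}J$.

\begin{proposition}\label{prop:dec}
Let $\beta$ be flat, with trivial kernel and rank $r<\frac{4n}{3}$. Then
\begin{equation}\label{eq:dec}
\beta=\sum_{b=1}^s\theta_b\otimes\theta_b\,\xi_b+\beta_0,
\end{equation}
where the $\theta_b$ are linear forms, the $\xi_b$ are orthonormal vectors in the span of the values of $\beta$, and $\beta_0$ is a flat form with values orthogonal to all $\xi_b$. Moreover, there are an index $a$, disjoint sets $I_1,I_2,I_3\subset\{1,\dots,s\}\setminus\{a\}$ (possibly empty) and vectors $Y_1,Y_2,Y_3$ in the kernel $K$ of $\beta_0$ such that
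\begin{enumerate}
\item[(i)] $\theta_a(Y_i)\neq0$, and $\theta_b(Y_i)=0$ for $b\notin I_i\cup\{a\}$,
\item[(ii)] the forms $\theta_b$ with $b\in\{a\}\cup I_1\cup I_2\cup I_3$ are linearly independent.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\xi$ is a unit vector and $A_\xi$ has rank one. After changing the sign of $\xi$ if necessary, $A_\xi=\theta\otimes\theta$. Then $\beta-\theta\otimes\theta\,\xi$ is flat of rank $r-1$, with values orthogonal to $\xi$. We repeat this as long as possible. We arrive at \eqref{eq:dec}, where $\beta_0$ has rank $r-s$ and no component of rank one.

Let $m=\dim K$. Lemma~\ref{lem:rankone}, applied to $\beta_0$ on $V/K$, gives $3(r-s)\geq4(n-m)$; this is trivially true if $m=n$. Together with $3r<4n$ it yields $3s<4m$, that is,
\begin{equation}\label{eq:count}
s>4(s-m).
\end{equation}

Since $\beta$ has trivial kernel, the map $Y\mapsto(\theta_b(Y))_b$ embeds $K$ in $\R^s$. Let $C$ be its image, and let $v_1,\dots,v_s$ be the images of the standard basis in the space $\R^s/C$ of dimension $s-m$. For $J\subset\{1,\dots,s\}$ let $\rho(J)$ be the dimension of the span of the $v_b$ with $b\in J$. By \eqref{eq:count} there is a minimal set $J$ with $|J|>4\rho(J)$. Let $E$ be the span of its vectors, and choose $a\in J$.

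By minimality and the Rado--Horn theorem, $J\setminus\{a\}$ is a disjoint union of four sets $I_1,\dots,I_4$ which index independent families. As $|J\setminus\{a\}|\geq4\dim E$, each of these families is a basis of $E$.

In particular, $v_a$ is a combination of the $v_b$ with $b\in I_i$. This relation is an element of $C$, and it gives a vector $Y_i\in K$ satisfying (i).

Finally, let $\sum x_b\theta_b=0$, where $x_b=0$ for $b\notin\{a\}\cup I_1\cup I_2\cup I_3$. Then $x$ annihilates $C$, so it defines a linear form on $\R^s/C$ with value $x_b$ on $v_b$. This form vanishes on the basis of $E$ indexed by $I_4$. Hence $x_b=0$ for all $b\in J$, which proves (ii).
\end{proof}

\section{Examples of minimal submanifolds of constant curvature}\label{sec:ex}

In this section we record the rank of $\Lambda$ for three known examples in the unit sphere. They show that alternative (2) of Theorem~\ref{main} occurs and that its hypothesis cannot be relaxed for $n=2$ and $n=3$.

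\begin{example}\label{ex:clifford}
The Clifford torus $\Sp^1(1/\sqrt n)\times\dots\times\Sp^1(1/\sqrt n)\subset\Sp^{2n-1}$ is flat and minimal, and $\rk\Lambda=n$. It is not the only flat example with $\rk\Lambda<\frac{4n}{3}$. For instance, L\"u, Wang and Xie \cite{lwx} found a non-homogeneous minimal flat $3$-torus in $\Sp^7$. Its product with a Clifford torus, suitably scaled, is flat and minimal in $\Sp^{2n+1}$, and so it satisfies the hypothesis of Theorem~\ref{main} for $n\geq7$.
\end{example}

\begin{example}\label{ex:veronese}
The Veronese immersion of a round $n$-sphere into $\Sp^{n(n+3)/2-1}$ is minimal, and $\rk\Lambda=\frac12n(n+1)$. For $n=2$ it has $N=4$ and $\rk\Lambda=3$.
\end{example}

\begin{example}\label{ex:ejiri}
Ejiri's Lagrangian $3$-sphere in the nearly K\"ahler $\Sp^6$ \cite{ejiri6} is minimal with $c=\frac1{16}$. In a suitable frame, $h(e_i,e_i)=0$ and $h(e_i,e_j)=\frac{\sqrt{15}}{4}Je_k$ for distinct $i,j,k$. For $X=\sum x_ie_i$ we obtain
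\[
\Lambda(X,X,X,X)=\frac{15}{64}\sum_{\pm,\pm}(x_1\pm x_2\pm x_3)^4.
\]
So $\rk\Lambda=4=\frac{4n}{3}$. The four linear forms satisfy a relation which involves all of them, and this is the borderline case of \eqref{eq:count}.
\end{example}

\section{Minimal submanifolds of constant sectional curvature}\label{sec:cc}

In this section we prove Theorem~\ref{main}. We keep the notation of Section~\ref{sec:prelim}, with $\kappa>0$. For a covariant $4$-tensor $T$ we put
\[
(\dv T)(X,Y,Z)=\sum_i(\nabla_{e_i}T)(e_i,X,Y,Z).
\]
The first step, which resembles a computation in \cite{dvw}, is to obtain linear equations by evaluating a cyclic sum in two ways.

\begin{lemma}\label{keylemma}
On a minimal submanifold of constant sectional curvature in a space form we have $\dv\Lambda=0$.
\end{lemma}
\begin{proof}
Put
\[
D(X,Y,Z)=\sum_i\metric{(\nabla\beta)(X,Y,e_i)}{\beta(Z,e_i)}.
\]
By the Codazzi equation, $D$ is symmetric in its first two arguments. Since the curvature is constant, differentiating the second identity in \eqref{eq:trace} shows that $D$ is skew-symmetric in its last two arguments. Consider the cyclic sum
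\[
\Sigma=D(X,Y,Z)+D(Y,Z,X)+D(Z,X,Y).
\]
By the symmetry, $2\Sigma$ is the cyclic sum of $D(X,Y,Z)+D(X,Z,Y)$, so $\Sigma=0$. On the other hand, $D(Y,Z,X)+D(Z,X,Y)=D(Z,Y,X)+D(Z,X,Y)=0$, so $\Sigma=D(X,Y,Z)$. Thus $D=0$. Using the Codazzi equation and the first identity in \eqref{eq:trace}, we get
\[
(\dv\Lambda)(Z,X,Y)=\Bigl\langle\sum_i(\nabla_Z\beta)(e_i,e_i),\beta(X,Y)\Bigr\rangle+D(X,Y,Z)=0.\qedhere
\]
\end{proof}

From now on we consider a minimal isometric immersion of all of $M=\Q^n(c)$. We denote by $r$ the maximum of $\rk\Lambda$, and we assume that $r<\frac{4n}{3}$. The rank equals $r$ on an open subset, and Proposition~\ref{prop:dec} applies at each of its points.

The data in that proposition can be chosen smoothly on a smaller open set. Indeed, in local orthonormal frames these data, together with a basis of $K$, satisfy semialgebraic conditions in the components of $\beta$. So they can be chosen as a semialgebraic function of these components. The domain of this function is a finite union of smooth submanifolds, on each of which the function is smooth and the discrete data are constant (see \cite{bcr}). By Baire's theorem, the components of $\beta$ map some nonempty open set $U$ into one of these submanifolds.

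On $U$ we write $\theta_a=w^{1/4}\ell^\flat$, where $\ell$ is a unit vector field, $\ell^\flat$ is the dual $1$-form and $w>0$. We abbreviate fourth tensor powers of $\theta_b$ and $\ell^\flat$ to $\theta_b^4$ and $\ell^4$. By \eqref{eq:dec},
\begin{equation}\label{eq:Ldec}
\Lambda=w\,\ell^4+\sum_{b\neq a}\theta_b^4+\Lambda_0,\qquad \rk(\Lambda-w\,\ell^4)=r-1,
\end{equation}
where $\Lambda_0$ is formed from $\beta_0$ as $\Lambda$ is from $\beta$. We rescale the $Y_i$ so that $g(\ell,Y_i)=1$.

\begin{lemma}\label{lem:field}
On $U$ we have $\nabla_\ell\ell=0$, $\dv(w\ell)=0$ and $d\ell^\flat=0$.
\end{lemma}
\begin{proof}
We start with an observation. Let $T=\varphi_1\otimes\dots\otimes\varphi_4$ be a product of $1$-forms. In each term of $(\dv T)(X,Y,Z)$, at least two of the vectors $X,Y,Z$ are inserted in undifferentiated factors. So the expression vanishes if two of the three vectors are annihilated by all the $\varphi_k$.

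Fix $i\neq j$, and let $X$ be annihilated by the $\theta_b$ with $b\in I_i\cup I_j$. By (i), every $\theta_b$ with $b\neq a$ annihilates at least two of the vectors $X,Y_i,Y_j$. The tensor $\Lambda_0$ is locally a sum of products of $1$-forms which annihilate $K$, and hence annihilate $Y_i$ and $Y_j$. So in Lemma~\ref{keylemma}, evaluated on $(X,Y_i,Y_j)$, only the first term of \eqref{eq:Ldec} contributes. With $\alpha=(\nabla_\ell\ell)^\flat$ we obtain
\begin{equation}\label{eq:linear}
\bigl(\dv(w\ell)+w\alpha(Y_i)+w\alpha(Y_j)\bigr)\,g(\ell,X)+w\,\alpha(X)=0.
\end{equation}
Thus $\alpha$ is a combination of the $\theta_b$ with $b\in\{a\}\cup I_i\cup I_j$. This holds for all three pairs $\{i,j\}$, so by (ii) the form $\alpha$ is a multiple of $\ell^\flat$. Since $\ell$ has unit length, $\alpha=0$. Taking $(i,j)=(1,2)$ and $X=Y_3$ in \eqref{eq:linear}, we get $\dv(w\ell)=0$.

It remains to show that $d\theta_a$ vanishes on $\ell^\perp$. Differentiating $\metric{\beta}{\xi_a}=\theta_a\otimes\theta_a$ gives
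\[
\metric{(\nabla_X\beta)(X',Y)}{\xi_a}=(\nabla_X\theta_a)(X')\,\theta_a(Y)+\theta_a(X')\,(\nabla_X\theta_a)(Y)-\metric{\beta(X',Y)}{\nabla_X\xi_a}.
\]
The left hand side is symmetric in $X$ and $X'$ by the Codazzi equation. Let $H_i$ be the common kernel of the $\theta_b$ with $b\in I_i\cup\{a\}$, and take $X,X'\in H_i$ and $Y=Y_i$. Then $\beta(X,Y_i)=\beta(X',Y_i)=0$ by (i) and \eqref{eq:dec}. Hence $d\theta_a(X,X')=0$.

By (ii), the space $\ell^\perp$ has a basis in which every vector lies in at least two of $H_1,H_2,H_3$. Any two vectors of this basis lie in a common $H_i$. So $d\theta_a$, and with it $d\ell^\flat$, vanishes on $\ell^\perp$. Together with $\alpha=0$ this gives $d\ell^\flat=0$.
\end{proof}

By Lemma~\ref{lem:field}, the field $\ell$ is the unit normal of a family of parallel hypersurfaces in $U$. Let $S$ be one of them, and let $k_1,\dots,k_{n-1}$ be the eigenvalues of the symmetric operator $A=\nabla\ell$ on $TS$. For $y\in S$, let $\gamma_y\colon\R\to M$ be the geodesic with $\gamma_y'(0)=\ell(y)$. The Jacobian of the normal exponential map along $\gamma_y$ is
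\begin{equation}\label{eq:jac}
J_y(t)=\prod_{i=1}^{n-1}u_i(t),\qquad u_i''+cu_i=0,\quad u_i(0)=1,\quad u_i'(0)=k_i(y).
\end{equation}

\begin{lemma}\label{lem:focal}
For all $y\in S$ and $t\in\R$ we have $J_y(t)>0$, and at the point $\gamma_y(t)$
\begin{equation}\label{eq:drop}
\rk\Bigl(\Lambda-\frac{w(y)}{J_y(t)}\,\gamma_y'(t)^4\Bigr)\leq r-1.
\end{equation}
\end{lemma}
\begin{proof}
For small $t$ we have $\dv\ell=J_y'/J_y$ along $\gamma_y$. So $\dv(w\ell)=0$ gives $w(\gamma_y(t))=w(y)/J_y(t)$, and \eqref{eq:drop} follows from \eqref{eq:Ldec}. In a parallel frame along $\gamma_y$ the components of $\Lambda$ are analytic in $t$. Hence \eqref{eq:drop} holds on the maximal interval $I\ni0$ on which $J_y>0$.

Also by analyticity, $\Lambda$ has rank $r$ at $\gamma_y(t)$ for all $t$ outside a discrete set. For such $t\in I$, the form in \eqref{eq:drop} is obtained from a positive semidefinite form of rank $r$ by subtracting a square. It therefore has at least $r-1$ positive eigenvalues, and by \eqref{eq:drop} it is positive semidefinite. Evaluating it on $\gamma_y'(t)\otimes\gamma_y'(t)$ and using \eqref{eq:trace}, we get
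\[
\frac{w(y)}{J_y(t)}\leq|\beta(\gamma_y',\gamma_y')|^2\leq n\kappa.
\]
So $J_y$ is bounded below on $I$ by a positive constant, and hence $I=\R$.
\end{proof}

We now show that neither $c>0$ nor $c<0$ is compatible with $r<\frac{4n}{3}$.

\medskip
\textbf{Case 1: $c>0$.} Every function $u_i$ in \eqref{eq:jac} has a zero. This contradicts Lemma~\ref{lem:focal}, so Case~1 cannot occur.

\medskip
\textbf{Case 2: $c<0$.} After rescaling we have $M=\Hy^n$ and $c=-1$. Then $u_i=\cosh t+k_i\sinh t$, and Lemma~\ref{lem:focal} only tells us that $|k_i|\leq1$. We will show that the summand $w\,\ell^4$ disappears at infinity, and that this produces an immersion of smaller rank. We need the following fact.

\begin{lemma}\label{lem:hyp}
A hypersurface $S$ of $\Hy^n$ cannot have both $1$ and $-1$ among its principal curvatures at every point.
\end{lemma}
\begin{proof}
Suppose that it does. We work in Minkowski space $\R^{n,1}$, with position vector $x$, unit normal $\ell$ and $d\ell=A$. The null vectors $p=x+\ell$ and $q=x-\ell$ are orthogonal to $TS$ and satisfy
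\[
\metric pq=-2,\qquad dp=\mathrm{Id}+A,\qquad dq=\mathrm{Id}-A.
\]
We pass to a small open set on which $\mathrm{Id}+A$ has constant rank $m$, so that $1\leq m\leq n-2$. There $p$ is a submersion onto a spacelike submanifold $Z\subset\R^{n,1}$ of dimension $m$. Fix a point of $S$, with values $p_0$ and $q_0$, and let $L$ be the fibre of $p$ through it.

The null vectors which are normal to $Z$ at $p_0$ and have inner product $-2$ with $p_0$ are the vectors
\[
q(v)=q_0+v+\tfrac14|v|^2p_0,
\]
where $v$ ranges over the normal vectors orthogonal to $p_0$ and $q_0$. These $v$ form a Euclidean space of dimension $n-1-m=\dim L$. On $TL$ we have $dq=2\,\mathrm{Id}$. So the values of $q$ on $L$ include all $q(v)$ with $v$ near $0$.

Let $B$ be the second fundamental form of $Z$ at $p_0$. At each point of $L$,
\[
\metric{B(dp\,X,dp\,X')}{q}=-\metric{X-AX}{X'+AX'}.
\]
This form on $T_{p_0}Z$ is degenerate, because $1$ is an eigenvalue of $A$. Hence $\det\metric{B}{q(v)}=0$ for all $v$ near $0$. However, $\metric{B}{p_0}$ is minus the metric of $Z$. So this determinant is a polynomial in $v$ with leading term $(-\frac14|v|^2)^m$, which is a contradiction.
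\end{proof}

Consider all minimal isometric immersions $\Hy^n\to\Q^N(\ct)$, for our fixed $N$ and $\ct>-1$. We choose $F$ among them so that its maximal rank $r$ is as small as possible. Then still $r<\frac{4n}{3}$, and the preceding lemmas apply to $F$.

By Lemma~\ref{lem:hyp}, after replacing $\ell$ by $-\ell$ if necessary, there is a point $y_0\in S$ at which all $k_i>-1$. Choose $\varepsilon\in(0,1)$ and a relatively compact intrinsic ball $S'\subset S$ of radius $\eta<1$ around $y_0$ on which all $k_i\geq-1+\varepsilon$. Then
\begin{equation}\label{eq:expand}
\cosh t+k_i\sinh t\geq\tfrac{\varepsilon}{2}e^t\qquad\text{on }S'\times[0,\infty).
\end{equation}
So the map $\Phi(y,t)=\gamma_y(t)$ is a local diffeomorphism there, and it multiplies lengths in the product metric by at least $\varepsilon/2$. Put $\delta=\varepsilon\eta/2$ and $x_j=\gamma_{y_0}(j)$ for $j=1,2,\dots$. Lifting the geodesics which start at $x_j$, we see that $\Phi\bigl(S'\times(j-1,j+1)\bigr)$ contains the ball $B_\delta(x_j)$. By \eqref{eq:drop} and \eqref{eq:expand}, at every point of this ball $\Lambda$ is within distance $Ce^{-(n-1)j}$ of a form of rank at most $r-1$, where $C$ does not depend on $j$.

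Fix $o\in\Hy^n$. Let $F_j=\Psi_j\circ F\circ\varphi_j$, where $\varphi_j$ is an isometry of $\Hy^n$ with $\varphi_j(o)=x_j$, and $\Psi_j$ is an isometry of $\Q^N(\ct)$ chosen so that $F_j(o)=F(o)$. The maps $F_j$ do not increase distances, so they are uniformly bounded on compact sets. By interior estimates for \eqref{eq:eigen}, a subsequence converges smoothly on compact sets to a minimal isometric immersion $F_\infty\colon\Hy^n\to\Q^N(\ct)$.

The tensor $\Lambda$ of $F_\infty$ has rank at most $r-1$ on $B_\delta(o)$, and hence everywhere by analyticity. This contradicts the choice of $F$. So Case~2 cannot occur either.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
If $c=\ct$, then $M$ is totally geodesic. Otherwise $\kappa=\ct-c>0$, and by Lemma~\ref{lem:beta} the hypothesis says that $\rk\Lambda<\frac{4n}{3}$ on $M$. By Proposition~\ref{prop:ext}, a germ of the immersion extends to all of $\Q^n(c)$. The bound on the rank persists by analyticity. Cases 1 and 2 exclude $c>0$ and $c<0$. Hence $c=0$ and $\ct=\kappa>0$. The last assertion follows because a first normal space has dimension at most $N-n$.
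\qed

\medskip
\noindent\textbf{Proof of Corollaries \ref{cor:2n} and \ref{cor:cp}.}
The inequality $2n\geq\frac{7n}{3}-1$ means that $n\leq3$. Together with Examples~\ref{ex:veronese} and \ref{ex:ejiri}, this proves Corollary~\ref{cor:2n}.

A totally real submanifold $M^n$ of $\mathbb{CP}^m$ has local horizontal lifts to $\Sp^{2m+1}$ through the Hopf fibration. These lifts are isometric, and their second fundamental form is the horizontal lift of that of $M$ \cite{reckziegel}. So they are minimal if $M$ is, and their first normal spaces have dimension at most $2m-n$. Since $6m<7n-3$ is equivalent to $2m-n<\frac{4n}{3}-1$, Corollary~\ref{cor:cp} follows from Theorem~\ref{main}.
\qed

\end{document}
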